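# General existence of minimal surfaces of genus zero with prescribed planes at infinity in higher codimension

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X:\hat{\mathbf C}\setminus\{q_1,\dots,q_n\}\to\mathbf R^N$ be a conformal minimal immersion. We call $X$ an *$n$-noid* if $\Phi:=2\partial X$ has a pole of order exactly two at each $q_j$. These are the complete minimal surfaces of genus zero and finite total curvature whose ends are embedded with multiplicity one (cf. [KoUY]).

The residue $\varphi_j$ of $\Phi$ at $q_j$ is real, and $2\pi\varphi_j$ is the flux of the end. We call $\varphi=(\varphi_1,\dots,\varphi_n)$ the *flux* of $X$. The end is a graph $y\mapsto-\varphi_j\log|y|+O(1)$ over its *limit plane* $P_j$. (Planes are two-dimensional linear subspaces throughout.) So the tangent cone of $X$ at infinity is the union of the $P_j$, counted with multiplicity, and the flux lies in
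$$
V:=\Big\{\varphi\ ;\ \varphi_j\in P_j^\perp,\ \ \sum_{j=1}^n\varphi_j=0\Big\}.
$$

**Problem.** *Given planes $P_1,\dots,P_n$ in $\mathbf R^N$ and $\varphi\in V$, does some $n$-noid have these limit planes and this flux? In particular, which unions of planes are tangent cones at infinity of $n$-noids, or of embedded $n$-noids?*

For $N=3$ this is the Plateau problem at infinity, or the inverse problem of the flux formula. Rosenberg and Toubiana [RT] gave solutions with branch points. Kato, Umehara and Yamada found obstructions [KUY1], and solved the problem for almost all choices of planes and flux [KUY2]. Cosín and Ros [CR] treated Alexandrov-embedded surfaces with coplanar flux.

For $N\ge4$, the case $n=2$ is contained in the classification of Hoffman and Osserman [HO, Proposition 6.6]. Rigidity theorems for surfaces asymptotic to two planes have appeared recently [EFM], [Le], [LW]. For $n\ge3$ there are holomorphic curves, as in [L], and Lee and Yeon [LY1], [LY2] studied symmetric surfaces in $\mathbf R^4$ and $\mathbf R^5$ asymptotic to special triples of planes. The methods of [AFL] prescribe the flux, but not the cone at infinity. We know of no general existence theorem for $N\ge 4$. We prove one that needs no genericity assumption on the planes.

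**Theorem 1.** *Let $N\ge4$, and let $P_1,\dots,P_n$ be any planes in $\mathbf R^N$, at least three of which are distinct. Then every $\varphi\in V$ outside a proper real algebraic subset is the flux of an $n$-noid with limit planes $P_1,\dots,P_n$.*

Neither "$N\ge4$", nor "three", nor the exceptional set can be dispensed with (Remark 3.3). For the second question we obtain the following.

**Theorem 2.** *Let $C$ be a union of $n\ge2$ distinct planes in $\mathbf R^N$, $N\ge4$.*

1. *$C$ is the tangent cone at infinity of an $n$-noid, with exactly one exception: $N=4$, $n=2$, and the planes are transverse but are not complex lines for a common orthogonal complex structure.*
2. *If $N\ge5$ and the planes meet pairwise only at the origin, the $n$-noid can be chosen properly embedded.*

The link of a two-dimensional minimal cone with an isolated singularity consists of disjoint great circles. Hence, for $N\ge5$, **every such cone is the blow-down of a connected, properly embedded minimal surface of genus zero.** This may be compared with the smoothing of area-minimizing hypercones by Hardt and Simon [HS]. We do not decide embeddedness when $N=4$ or when two planes share a line.

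In Section 1 we reduce the problem to finding one isolated solution of a system of equations with complex flux. This passage from one solution to almost all real data is the method of [KUY2]. In Section 2 we attach an end with small flux, which reduces Theorem 1 to three ends. Small necks were used for $N=3$ in [Y] and [T], and our degeneration resembles the soft limit in [CHY]. Three ends are treated in Section 3 and embeddedness in Section 4. Appendix A contains a lemma on perturbation of zeros.

## 1. Reduction

We extend the inner product bilinearly to $\mathbf C^N$, and write $E_{\mathbf C}$ for the complexification of a real space $E$. An orientation of a plane $P$ is given by a vector $v\in P_{\mathbf C}\setminus\{0\}$ with $v\cdot v=0$, unique up to a scalar. The vector $\bar v$ gives the other orientation.

Let $\mathcal D_n$ be the complex algebraic set of *data* $(v,\varphi)$, where $v_j,\varphi_j\in\mathbf C^N$ satisfy
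$$
v_j\ne0,\qquad v_j\cdot v_j=v_j\cdot\varphi_j=0,\qquad \sum_{j=1}^n\varphi_j=0 .
$$
For distinct $q_1,\dots,q_n\in\mathbf C$ and $a_1,\dots,a_n\in\mathbf C^*$, put
$$
F(z):=\sum_{j=1}^n\Big(\frac{a_jv_j}{(z-q_j)^2}+\frac{\varphi_j}{z-q_j}\Big),\qquad \Phi:=F\,dz. \tag{1.1}
$$
The values of $F$ span
$$
W(\varphi):=\operatorname{span}_{\mathbf C}\{v_1,\dots,v_n,\varphi_1,\dots,\varphi_n\}.
$$
The function $F\cdot F$ has at most double poles and is $O(z^{-4})$ at infinity. Hence
$$
F\cdot F=\frac{R(z)}{\prod_j(z-q_j)^2},\qquad \deg R\le2n-4 .
$$

We call $(q,a)$, or $\Phi$, a *solution* if $R\equiv0$. This is a system of $2n-3$ equations in $2n$ unknowns. A solution is *unbranched* if $\Phi$ has no zeros on $\hat{\mathbf C}$. Equivalently, the components of $\prod_j(z-q_j)^2F$, regarded as binary forms of degree $2n-2$, have no common zero; this is a Zariski open condition. A solution is *regular* if it is unbranched and the set of solutions has dimension $3$ at $(q,a)$. These three dimensions come from the Möbius group.

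If $\varphi$ is real, an unbranched solution defines the $n$-noid
$$
X(z)=\sum_{j=1}^n\Big(\varphi_j\log|z-q_j|-\operatorname{Re}\frac{a_jv_j}{z-q_j}\Big), \tag{1.2}
$$
whose flux is $\varphi$ and whose limit planes are those of the $v_j$. Conversely, up to a translation and a Möbius transformation, every $n$-noid has this form. Indeed, the relations $v_j\cdot v_j=v_j\cdot\varphi_j=0$ express the absence of poles of order four and three in $F\cdot F$.

**Proposition 1.1.** *Every regular solution is approximated by regular solutions for all nearby data. The set $\mathcal G_n\subset\mathcal D_n$ of data having a regular solution is Zariski open.*

*Proof.* The first assertion follows from Lemma A.1, since being unbranched is an open condition. By Chevalley's theorems on fibre dimension and on images, $\mathcal G_n$ is constructible. A constructible set that is open in the usual topology is Zariski open. ∎

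We call planes $P_1,\dots,P_n$ *admissible* if, for some orientations $v_j$, there is $\varphi\in V_{\mathbf C}$ with $(v,\varphi)\in\mathcal G_n$. Such $\varphi$ then form a nonempty Zariski open subset of $V_{\mathbf C}$. A nonzero polynomial on $V_{\mathbf C}$ cannot vanish identically on $V$, so we obtain:

**Corollary 1.2.** *The conclusion of Theorem 1 holds for admissible planes.*

**Example 1.3** (cf. [HO]). Let $n=2$, $P_1\ne P_2$ and $\varphi=(e,-e)$, where $e\perp P_1+P_2$ is real. The only equation is
$$
2(v_1\cdot v_2)\,a_1a_2+|e|^2(q_1-q_2)^2=0 .
$$
Every solution is unbranched, since $v_1,v_2$ are independent and orthogonal to $e$.

Suppose that $P_1+P_2\neq\mathbf R^N$ and that the planes are not orthogonal. We may take $e\ne0$ and $v_1\cdot v_2\ne0$, and then the solutions are regular. So the pair is admissible.

If the planes are orthogonal, $e=0$ gives a solution. If $P_1+P_2=\mathbf R^N$, then $e=0$ is forced, and a solution exists exactly when $v_1\cdot v_2=0$ for some orientations. In that case $v_1,v_2$ span an eigenspace of an orthogonal complex structure, and conversely. This proves Theorem 2 (1) for $n=2$.

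## 2. Attaching an end

**Proposition 2.1.** *Let $F$ be a regular solution for $(v,\varphi)\in\mathcal D_n$, $n\ge2$. Suppose that $x\in\mathbf C\setminus\{q_1,\dots,q_n\}$ and $w,\psi,\psi_1,\dots,\psi_n\in\mathbf C^N$ satisfy*
$$
w\cdot w=w\cdot\psi=v_j\cdot\psi_j=0,\qquad \psi+\sum_j\psi_j=0,
$$
$$
\psi\cdot\psi\ne0,\qquad w\cdot F(x)\ne0,\qquad \psi\cdot F(x)=0,\qquad \psi\cdot F\not\equiv0. \tag{2.1}
$$
*Then, for small $\varepsilon\ne0$, the data with null vectors $(v_1,\dots,v_n,w)$ and flux $(\varphi_1+\varepsilon\psi_1,\dots,\varphi_n+\varepsilon\psi_n,\varepsilon\psi)$ have a regular solution*
$$
F_\varepsilon=\tilde F+\frac{\varepsilon^2b'w}{(z-x')^2}+\frac{\varepsilon\psi}{z-x'},\qquad
\tilde F=\sum_{j=1}^n\Big(\frac{a_j'v_j}{(z-q_j')^2}+\frac{\varphi_j+\varepsilon\psi_j}{z-q_j'}\Big). \tag{2.2}
$$
*As $\varepsilon\to0$, the parameters $(q',a',x',b')$ tend to $(q,a,x,b)$, where $b:=-\psi\cdot\psi/(2w\cdot F(x))\neq0$.*

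*Proof.* Regard $(q',a',x',b')\in\mathbf C^{2n+2}$ as unknowns near $(q,a,x,b)$. The polar part of $F_\varepsilon\cdot F_\varepsilon$ at $x'$ is
$$
\frac{\varepsilon^2h_1}{(z-x')^2}+\frac{2\varepsilon h_2}{z-x'},
$$
where
$$
h_1=2b'\,w\cdot\tilde F(x')+\psi\cdot\psi,\qquad
h_2=\psi\cdot\tilde F(x')+\varepsilon b'\,w\cdot\tilde F_z(x').
$$
Fix distinct points $z_1,\dots,z_{2n-3}\in\mathbf C$, different from $x$ and the $q_j$. Consider the $2n-1$ equations
$$
h_1=h_2=0,\qquad (F_\varepsilon\cdot F_\varepsilon)(z_i)=0\quad(i=1,\dots,2n-3). \tag{2.3}
$$
If $h_1=h_2=0$, then $\prod_j(z-q_j')^2\,F_\varepsilon\cdot F_\varepsilon$ is a polynomial of degree at most $2n-4$. So, for $\varepsilon\ne0$, (2.3) is equivalent to $F_\varepsilon\cdot F_\varepsilon\equiv0$.

At $\varepsilon=0$, the last $2n-3$ equations say that $(q',a')$ is a solution for $(v,\varphi)$. For each such $(q',a')$, the equation $h_2=0$ leaves finitely many $x'$, because $\psi\cdot\tilde F\not\equiv0$. Then $h_1=0$ determines $b'$. Hence $(q,a,x,b)$ is a zero of (2.3) at which the zero set has dimension $3$. Lemma A.1 gives solutions with the same property for small $\varepsilon$, tending to $(q,a,x,b)$.

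It remains to exclude branch points. Suppose that $F_\varepsilon dz$ vanishes at $z_\varepsilon$ for a sequence $\varepsilon\to0$. Since $\Phi$ is unbranched, $z_\varepsilon\to x$. With $\sigma=\varepsilon/(z_\varepsilon-x')$ we have
$$
\tilde F(z_\varepsilon)+\sigma\psi+\sigma^2b'w=0 .
$$
Since $bw\ne0$, $\sigma$ is bounded. A limit $\sigma_0$ satisfies $F(x)+\sigma_0\psi+\sigma_0^2bw=0$. Taking the product with $\psi$ gives $\sigma_0=0$. Then $F(x)=0$, a contradiction. ∎

**Proposition 2.2.** *Let $P_1,\dots,P_n$, $n\ge2$, be admissible with orientations $v_j$. Let $P$ be a plane, and put*
$$
K:=P_1\cap\dots\cap P_n,\qquad E:=(P+K)^\perp .
$$
*Suppose that, for some $\varphi\in V_{\mathbf C}$, the orthogonal projection of $W(\varphi)$ to $E_{\mathbf C}$ has dimension at least two. Then $P_1,\dots,P_n,P$ are admissible, with the same orientations of the $P_j$.*

*Proof.* The hypothesis is a Zariski open condition on $\varphi$. So is the condition that $W(\varphi)$ is not orthogonal to $P$. The latter holds for some $\varphi$: either some $v_j$ is not orthogonal to $P$, or we may take $\varphi=(e,-e,0,\dots,0)$ with $0\ne e\in P$. Hence we can choose $\varphi$ that satisfies both conditions and has a regular solution $F$. Orient $P$ by a vector $w$ with $w\cdot F\not\equiv0$.

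Let $f$ be the projection of $F$ to $E_{\mathbf C}$. Its values span a space of dimension at least two. For $x$ with $f(x)\ne0$, consider the hyperplane
$$
H_x:=\{\psi\in E_{\mathbf C}\ ;\ \psi\cdot f(x)=0\}.
$$
The vectors $\psi\in E_{\mathbf C}$ with $\psi\cdot f\equiv0$ have codimension at least two, so they form a proper subspace of $H_x$.

We claim that $H_x$ contains a non-null vector for general $x$. If $\dim E\ge3$, no hyperplane is totally isotropic. If $\dim E=2$, the line $H_x$ is null only when $f(x)$ is null. This cannot hold for all $x$, because $f$ would then take its values in one of the two null lines.

Thus a general $x$ and a general $\psi\in H_x$ satisfy (2.1). Also $w\cdot\psi=0$, as $E\subset P^\perp$. Finally, $E\subset K^\perp=\sum_jP_j^\perp$, so $\psi=-\sum_j\psi_j$ with $\psi_j\in(P_j^\perp)_{\mathbf C}$. Proposition 2.1 now applies. ∎

The induction starts from the following statement, proved in Section 3.

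**Proposition 2.3.** *Any three distinct planes in $\mathbf R^N$, $N\ge4$, are admissible. If they span at most four dimensions, the orientations can be chosen so that, in addition, $\dim W(\varphi)\ge4$ for some $\varphi\in V_{\mathbf C}$.*

**Proof of Theorem 1.** Two distinct planes meet in at most a line. So we can renumber the planes so that $P_1,P_2,P_3$ are distinct and $P_1\cap P_2\cap P_3=\bigcap_{j=1}^nP_j$. These three planes are admissible.

We add the other planes $P$ one at a time. At every step $K\subset P$, so $E=P^\perp$. We check the hypothesis of Proposition 2.2 using a flux of the first three planes, extended by zeros.

- If $\dim W(\varphi)\ge4$, its projection to $E_{\mathbf C}$ has dimension at least two.
- Otherwise we may assume $\dim(P_1+P_2+P_3)\ge5$. The real and imaginary parts of the projections of $v_1,v_2,v_3$ then span at least three real dimensions. So these projections do not lie on one complex line.

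Hence $P_1,\dots,P_n$ are admissible, and Corollary 1.2 applies. ∎

Theorem 2 (1) for $n\ge3$ follows at once. For generic planes the orientations can be prescribed as well.

**Corollary 2.4.** *For $N\ge4$ and $n\ge3$, almost every choice of $n$ oriented planes and of $\varphi\in V$ is realized by an $n$-noid.*

*Proof.* The $n$-tuples with a common line have real codimension at least $n(N-2)-(N-1)\ge3$. Over the remaining tuples, the spaces $V$ form a connected real analytic vector bundle. By Proposition 1.1, the points without a regular solution form an analytic subset of this bundle. By the proof of Theorem 1, this subset is proper. ∎

## 3. Computation for three ends

We prove Proposition 2.3. Let $(j,k,l)$ denote a cyclic permutation of $(1,2,3)$, and put
$$
A_{jk}=A_{kj}:=v_j\cdot v_k,\qquad B_j:=v_j\cdot\varphi_k=-v_j\cdot\varphi_l,\qquad
a_j=\alpha_j\,\frac{(q_j-q_k)(q_j-q_l)}{q_k-q_l}.
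$$
Since $\deg R\le2$, we have $R\equiv0$ exactly when the three double poles of $F\cdot F$ vanish. By (1.1), this means
$$
\alpha_j(A_{jk}\alpha_k+A_{jl}\alpha_l+B_j)+\tfrac12\varphi_j\cdot\varphi_j=0\qquad(j=1,2,3). \tag{3.1}
$$
These equations do not involve $q$. So an unbranched solution is regular if $\alpha$ is an isolated solution of (3.1) in $(\mathbf C^*)^3$. Put $S:=P_1+P_2+P_3$. There are four cases.

**Case I: $\dim S=3$.** The $v_j$ represent three distinct points of a smooth conic in $\mathbf P(S_{\mathbf C})$. So they are independent, and $A_{jk}\ne0$ for $j\neq k$. If all $\varphi_j$ are orthogonal to $S$, then $B_j=0$, and (3.1) is equivalent to
$$
A_{jk}\alpha_j\alpha_k=\tfrac12\varphi_j\cdot\varphi_k\qquad(j\ne k). \tag{3.2}
$$
Take $\varphi=(e,e,-2e)$, where $e\perp S$ is a unit vector. Then (3.2) has exactly two solutions. The coefficient $a_1dz/(z-q_1)^2$ of $v_1$ in $\Phi$ has no zeros, so both are regular. Also $\dim W(\varphi)=4$.

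**Case II: the planes are complex lines for an orthogonal complex structure $J$ on $S$.** Orient them so that the $v_j$ lie in one eigenspace $L\subset S_{\mathbf C}$ of $J$. Then all $A_{jk}$ vanish.

We use real fluxes lying in $S$. The planes meet pairwise only at $0$, so each $\varphi_k$ can be prescribed arbitrarily in $S\cap P_k^\perp$. For a general such flux, all $\varphi_j$ and all $B_j$ are nonzero. Then (3.1) has the unique solution $\alpha_j=-|\varphi_j|^2/2B_j$.

The vectors $\varphi_1,\varphi_2$ do not lie on one $J$-complex line. Otherwise that line would contain all three $\varphi_j$, and would be orthogonal to $S$. Hence $\varphi_1,\varphi_2$ are independent modulo $L$, and $\dim W(\varphi)\ge4$. Modulo $L$, the coefficient of $\varphi_1$ in $\Phi$ is
$$
\frac{dz}{z-q_1}-\frac{dz}{z-q_3},
$$
which has no zeros. So the solution is regular.

**Case III: $\dim S\ge5$, and Case II does not hold.** Mutually orthogonal planes belong to Case II, so we may assume that $P_1,P_2$ are not orthogonal. This pair is admissible by Example 1.3. We apply Proposition 2.2 with $P=P_3$ and $K=P_1\cap P_2$.

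If $K=0$, the real and imaginary parts of the projections of $v_1,v_2$ to $E=P_3^\perp$ span at least three dimensions. If $K=\mathbf Ru_0$, write $v_j=u_0+iu_j$ with $u_j$ real $(j=1,2)$. Since $\dim S\ge5$, the vectors $u_1,u_2$ are independent modulo $P_3+K$. In both situations the projections of $v_1,v_2$ to $E_{\mathbf C}$ are independent, as required.

**Case IV: $\dim S=4$, and Case II does not hold.** Data lying in $S_{\mathbf C}$ give the same equations in $S$ as in $\mathbf R^N$, so we assume $N=4$. We construct an explicit solution in which one of the two Gauss maps has degree one. It is an analogue of the surfaces of [RT] and of the degree one sector in [CHY].

The projection of $V$ to its $j$-th factor is $(P_j+P_k\cap P_l)^\perp$, which is nonzero. For some $j$ we have $P_k\cap P_l\subset P_j$, since otherwise the planes would meet in three distinct lines and $\dim S\le3$. So we may assume that
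$$
V\to P_1^\perp\ \text{ is surjective}. \tag{3.3}
$$

Identify $\mathbf R^4$ with the quaternions, written as matrices $\begin{pmatrix}\lambda&\mu\\-\bar\mu&\bar\lambda\end{pmatrix}$. Then $\mathbf C^4=M_2(\mathbf C)$ and $y\cdot y=\det y$. Write $v_j=s_jr_j$, with a column $s_j$ and a row $r_j$. Reversing the orientation of $P_j$ replaces $[s_j]\in\mathbf P^1$ by its antipode.

If the three antipodal pairs coincided, we could put all $v_j$ in one isotropic plane, which is Case II. Hence we can orient the planes so that the $[s_j]$ are distinct. After a rotation of $\mathbf R^4$, we may write $s_j=s(q_j)$, where $s(z)={}^t(z,1)$ and the $q_j\in\mathbf C$ are distinct.

For $\varphi\in V_{\mathbf C}$, define the rows
$$
\beta_j:=(1,-q_j)\varphi_j,\qquad\gamma_j:=(0,1)\varphi_j .
$$
Then $\varphi_j={}^t(1,0)\beta_j+s(q_j)\gamma_j$, and $2\varphi_j\cdot v_j$ is the determinant with rows $\beta_j,r_j$. Thus $\beta_j=a_jr_j$ for some $a_j\in\mathbf C$. A nonzero real $\varphi_j$ is invertible, so all $a_j$ are nonzero for general $\varphi$. Put
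$$
t_\varphi(z):=\sum_j\Big(\frac{\beta_j}{(z-q_j)^2}+\frac{\gamma_j}{z-q_j}\Big),\qquad F(z):=s(z)\,t_\varphi(z). \tag{3.4}
$$
From $\sum_j\varphi_j=0$ we get $t_\varphi=O(z^{-3})$ at infinity. The polar part of $F$ at $q_j$ is $a_jv_j(z-q_j)^{-2}+\varphi_j(z-q_j)^{-1}$. So $F$ has the form (1.1), and it is a solution because $\det F\equiv0$.

Its branch points are the common zeros of the pair of binary cubics
$$
\hat t_\varphi:=\prod_j(z-q_j)^2\,t_\varphi .
$$

**Lemma 3.1.** *The linear map $V_{\mathbf C}\ni\varphi\mapsto\hat t_\varphi(z)\in\mathbf C^2$ is nonzero for every $z\in\hat{\mathbf C}$, and has rank two for all but finitely many $z$.*

*Proof.* By (3.3), there are $\varphi,\varphi'\in V_{\mathbf C}$ with $\beta_1=r_1$, $\beta_1'=0$ and $\varphi_1'\ne0$. Then $\varphi_1'=s(q_1)\gamma_1'$. The row $\gamma_1'$ is not a multiple of $r_1$, because $v_1\notin(P_1^\perp)_{\mathbf C}$. Therefore $\det(t_\varphi,t_{\varphi'})$ has a pole of order three at $q_1$. This proves the second assertion.

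The map is nonzero at $z=q_j$, since $a_j\not\equiv0$. Suppose that it vanishes at another point $z$. Then $\sum_jm_j\varphi_j=0$ for all $\varphi\in V$, where
$$
m_j=\frac{(1,\ z-2q_j)}{(z-q_j)^2}\quad(z\ne\infty),\qquad m_j=(2q_j,\,-q_j^2)\quad(z=\infty).
$$
The three rows $m_j$ are distinct. For $z\neq\infty$ this follows from $m_js(z)=2/(z-q_j)$.

Let $\hat m_j$ be the quaternion with first row $m_j$. A quaternion is determined by its first row, so $\sum_j\hat m_j\varphi_j=0$ on $V$. Together with $\sum_j\varphi_j=0$, this gives $\varphi_2=u\varphi_1$ and $\varphi_3=u'\varphi_1$ for fixed nonzero quaternions $u,u'$. By (3.3),
$$
P_2^\perp=uP_1^\perp,\qquad P_3^\perp=u'P_1^\perp .
$$
The plane $P_1^\perp$ is invariant under right multiplication by some imaginary unit quaternion. This orthogonal complex structure then preserves all $P_j^\perp$, and hence all $P_j$. That is Case II, a contradiction. ∎

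By Lemma 3.1, the set $\{(z,\varphi)\,;\,\hat t_\varphi(z)=0\}$ has dimension at most $\dim V_{\mathbf C}-1$. So (3.4) is unbranched for general $\varphi$. Fix such a $\varphi$. Two coprime binary cubics satisfy no relation with linear coefficients. Hence the four entries of $F$ are linearly independent, and $\dim W(\varphi)=4$.

It remains to prove regularity. The Gauss map $[F]$ takes values in the quadric $\{\det=0\}\cong\mathbf P^1\times\mathbf P^1$, and its first component is the identity. A nearby solution $F'$ is unbranched, so its Gauss map is homotopic to $[F]$, and its first component has degree one.

After a Möbius transformation of the source, this component is the identity. Then the poles of $F'$ are the $q_j$, and $F'=s(z)t'(z)$, where $t'$ is the second row of $F'$. The residues $\varphi_j$ determine the polar parts of $t'$, so $t'=t_\varphi$. Thus all nearby solutions lie in one orbit of the Möbius group, and $F$ is regular.

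This completes the proof of Proposition 2.3. ∎

**Remark 3.2.** Formula (3.4) is valid for any $n$. If the points $[s_j]$ are distinct, it realizes every $\varphi\in V$ with all $\varphi_j\ne0$ by an explicit, possibly branched, surface in $\mathbf R^4$.

**Remark 3.3.** The hypotheses of Theorem 1 are needed.

(a) For three planes in $\mathbf R^3$ with independent normals we have $V=0$, and (3.2) has no solution in $(\mathbf C^*)^3$.

(b) For the planes $P,P,P^\perp$ in $\mathbf R^4$ we have $\varphi_3=0$. The third equation of (3.1) becomes $\alpha_3\,v_3\cdot\varphi_1=0$, where $\varphi_1\in P^\perp$. So no nonzero flux is realized.

(c) In Case I with $N\ge5$, take nonzero $\varphi_j\perp S$ with $\varphi_1\perp\varphi_2$. By (3.2), this flux is not realized.

## 4. Embeddedness

We prove Theorem 2 (2). In this section $N\ge5$, and the planes are pairwise *transverse*, meaning that any two meet only at $0$.

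Near $q_j$, use the coordinate $\tau=z-q_j$. Formula (1.2) gives
$$
X(\tau)-X(\tau')=-\operatorname{Re}\Big(a_jv_j\Big(\frac1\tau-\frac1{\tau'}\Big)\Big)+o\Big(\Big|\frac1\tau-\frac1{\tau'}\Big|\Big)\qquad(\tau,\tau'\to0), \tag{4.1}
$$
because $\big|\log|\tau/\tau'|\big|\le\max(|\tau|,|\tau'|)\,|1/\tau-1/\tau'|$. So chords far out on the $j$-th end are nonzero and almost parallel to $P_j$. The estimate is locally uniform in the parameters. Also, $X$ is proper.

**Lemma 4.1.** *Let $X$ be an embedded $n$-noid. Let $X_i$ be maps of the form (1.2) whose parameters tend to those of $X$. We allow $X_i$ one extra summand, whose coefficients tend to $0$ and whose pole tends to a point $x\neq q_1,\dots,q_n$. Suppose that*
$$
X_i(z_i)=X_i(z_i'),\qquad z_i\ne z_i',\qquad z_i\to z,\quad z_i'\to z' .
$$
*Then the extra summand is present and $x\in\{z,z'\}$. In particular, embeddedness is an open condition on $n$-noids.*

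*Proof.* Suppose not. If neither $z$ nor $z'$ is an end, then $z=z'$, since $X$ is injective. This is impossible, because $X_i\to X$ in $C^1$ near $z$ and $X$ is an immersion.

Otherwise $|X_i(z_i)|\to\infty$, so $z=q_j$ and $z'=q_k$ for some $j,k$. Any limit of $X_i(z_i)/|X_i(z_i)|$ lies in $P_j\cap P_k$. Hence $j=k$, which contradicts (4.1). ∎

**Lemma 4.2.** *Let $X$ be an $n$-noid, $n\ge2$, and let $P$ be a plane transverse to all $P_j$. Put $U:=P+P_1$, and assume:*

(a) *$W(\varphi)$ is not orthogonal to $P$;*

(b) *$\varphi_1-\varphi_k\notin U$ whenever $k\ne1$ and $P_k\subset U$.*

*Then there are a point $x$, an orientation $w$ of $P$ and a real vector $\psi\perp P$ that satisfy (2.1), and such that:*

- *the tangent plane $T$ of $X$ at $x$ is transverse to $P$;*
- *$X^{-1}(X(x)+P)=\{x\}$.*

*Proof.* By (a), choose $w$ with $w\cdot F\not\equiv0$. Let $\pi$ be the orthogonal projection to $P^\perp$; it is injective on each $P_k$. Choose a unit vector $y\in P_1$ such that $\pi y$ lies in no $\pi P_k$ other than $\pi P_1$. Take $x_i\to q_1$ with $X(x_i)/|X(x_i)|\to y$. For large $i$, we have $w\cdot F(x_i)\ne0$, and the tangent plane at $x_i$ is transverse to $P$.

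Suppose that $\pi X(x_i')=\pi X(x_i)$ with $x_i'\ne x_i$ for infinitely many $i$. Along a subsequence, $x_i'$ tends to an end $q_k$, and $\pi y\in\pi P_k$. Hence $\pi P_k=\pi P_1$, that is, $P_k\subset U$. By (4.1), $k\ne1$.

Both $|x_i-q_1|$ and $|x_i'-q_k|$ are comparable to $|\pi X(x_i)|^{-1}$. Projecting (1.2) to $U^\perp$, we find that the projection of $(\varphi_1-\varphi_k)\log|x_i-q_1|$ is bounded. This contradicts (b). So we may take $x=x_i$ for a large $i$.

Finally, suppose that $\psi\cdot X$ is constant for every real $\psi\perp T+P$. Then the surface lies in a translate of the four-dimensional space $T+P$. This space contains all $P_k$ and all $\varphi_k$, and so equals $U$. That contradicts (b). Hence some real $\psi\perp T+P$ has $\psi\cdot F\not\equiv0$, and this $\psi$ satisfies (2.1). ∎

**Proof of Theorem 2 (2).** Suppose first that the planes are pairwise orthogonal. With $\varphi=0$, any $(q,a)$ is a solution. The $P_1$-component of $X$ is a Möbius transformation, so $X$ is an embedding.

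Otherwise, let $P_1,P_2$ be non-orthogonal. Since $N\ge5$, Example 1.3 gives a regular solution with real flux. It is embedded, because its projection to $P_1$ along $P_2+(P_1+P_2)^\perp$ is again a Möbius transformation. We add the other planes by induction.

Let $X$ be an embedded $n$-noid given by a regular solution, and let $P$ be the next plane. Conditions (a) and (b) of Lemma 4.2 fail only on finitely many proper subspaces of $V$. For (a), see the proof of Proposition 2.2. For (b), take $\varphi_1=-\varphi_k\ne0$ orthogonal to $U$, and the other fluxes zero. By Proposition 1.1 and Lemma 4.1, we may perturb the real flux so that both conditions hold.

Take $x,w,\psi$ from Lemma 4.2. As $P_1^\perp+P_2^\perp=\mathbf R^N$, the $\psi_j$ in Proposition 2.1 can be chosen real. For small $\varepsilon>0$ we obtain a regular solution with real flux, and an $(n+1)$-noid
$$
X_\varepsilon(z)=\tilde X_\varepsilon(z)+\varepsilon\psi\log|z-x'|-\varepsilon^2\operatorname{Re}\frac{b'w}{z-x'} .
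$$
Here $\tilde X_\varepsilon\to X$ smoothly near $x$.

Suppose that $X_\varepsilon(z_\varepsilon)=X_\varepsilon(z_\varepsilon')$ with $z_\varepsilon\ne z_\varepsilon'$ for a sequence $\varepsilon\to0$. By Lemma 4.1, we may assume that $z_\varepsilon\to x$ and $z_\varepsilon'\to z'$.

*The case $z'=x$.* Let $\Lambda$ be the projection to $T$ along $P+(T+P)^\perp$. It annihilates $w$ and $\psi$, so $\Lambda X_\varepsilon=\Lambda\tilde X_\varepsilon$. These maps converge smoothly near $x$ to $\Lambda X$, which is a local diffeomorphism at $x$. Hence, for small $\varepsilon$, they are injective on a fixed neighbourhood of $x$. This is a contradiction.

*The case $z'\ne x$.* Put $\rho:=\varepsilon^2/|z_\varepsilon-x'|$. For small $\varepsilon$,
$$
\varepsilon\big|\log|z_\varepsilon-x'|\big|\le2\varepsilon|\log\varepsilon|+\varepsilon\log^+\rho .
$$
Therefore
$$
X_\varepsilon(z_\varepsilon)=X(x)+p_\varepsilon+o(1+\rho),
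$$
where $p_\varepsilon\in P$ and $|p_\varepsilon|$ is comparable to $\rho$. We pass to a subsequence on which $\rho$ is bounded or tends to infinity.

If $\rho$ is bounded, then $z'$ is not an end and $X(z')\in X(x)+P$. This contradicts Lemma 4.2. If $\rho\to\infty$, then $z'$ is an end $q_k$, and any limit direction of $X_\varepsilon(z_\varepsilon)$ lies in $P\cap P_k$. This contradicts transversality.

So $X_\varepsilon$ is embedded for small $\varepsilon>0$, and the induction is complete. ∎

## Appendix A

We record the standard perturbation lemma used in Propositions 1.1 and 2.1.

**Lemma A.1.** *Let $\Omega\subset\mathbf C^m$ be open. Let $H_t:\Omega\to\mathbf C^{m-3}$ be holomorphic maps depending continuously on a parameter $t$ in a metric space. Suppose that $H_{t_0}^{-1}(0)$ has dimension $3$ at $y_0$. Then, for $t$ near $t_0$, the set $H_t^{-1}(0)$ contains a point $y_t$ at which it has dimension $3$, and $y_t\to y_0$ as $t\to t_0$.*

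*Proof.* Choose an affine subspace $L\ni y_0$ of dimension $m-3$ in which $y_0$ is an isolated zero of $H_{t_0}$. Let $B\subset L$ be a small closed ball about $y_0$ containing no other zero. The topological degree of $H_{t_0}|_B$ at $0$ is positive, because the map is holomorphic.

For $t$ near $t_0$, the map $H_t$ has no zero on $\partial B$ and has the same degree. So it has zeros in $B$. They form a compact analytic subset of the open ball, and hence a finite set.

At each of these zeros, $H_t^{-1}(0)$ has dimension at most $3$, since $L$ has codimension $3$. It has dimension at least $3$, since there are $m-3$ equations. As $B$ can be taken arbitrarily small, we can choose $y_t\to y_0$. ∎
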